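\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Est}{\textsc{Est}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Pass}{\textsc{Pass}}
\newcommand{\Certify}{\textsc{Certify}}

\title{The Optimal Regret Tail of Stochastic Multi-armed Bandits\\ in Constant Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best possible tail of the regret $R_T$ of a $K$-armed stochastic bandit algorithm with $O(1)$ words of space. Suppose the best arm is unique, and let $W$ be the sum of the inverse gaps of the other arms. For any $A\gtrsim\log T$ we give such an algorithm with
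\[
\Pr[R_T>CxAW]\le\exp\left(-A\min\left\{1,\frac{\log(x\log K)}{\log K}\right\}\right)\qquad\text{for all }x\ge1 .
\]
The exponent is optimal up to a constant factor, even for algorithms with $K^{0.49}$ bits and unrestricted access to the arms. Consequently, constant space costs only a constant factor in every moment of the regret, but a factor $\Theta(\log K/\log\log K)$ in its high quantiles. This improves the bounds of Liau, Price, Song and Yang, and shows that the rate they conjectured to be optimal is the right one for guarantees that hold with probability $1-1/T$.
\end{abstract}

\section{Introduction}

A player facing a stochastic bandit pulls one of $K$ arms in each of $T$ steps. Arm $i$ pays independent rewards in $[0,1]$ with unknown mean $\mu_i$, and each pull of it costs the gap $\Delta_i=\max_j\mu_j-\mu_i$. The regret $R_T$ is the total cost. Write
\[
\Delta=\min_{i:\Delta_i>0}\Delta_i,\qquad W=\sum_{i:\Delta_i>0}\frac1{\Delta_i},\qquad f(u)=\frac{\log(16u)}{\log\log(16u)} .
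\]
With a record for every arm, one can guarantee $R_T=O(W\log T)$ both in expectation and with probability $1-1/T$ \citep{ACF02,EMM06}.

\citet{LPSY18} asked what is possible with $O(1)$ words. Their main theorem gives expected regret $O(\sum_i\Delta_i^{-1}\log(\Delta_i/\Delta)\log T)$. Their second algorithm replaces the factor $\log(\Delta_i/\Delta)$ by $\log^\gamma(1/\Delta_i)+f(\Delta_i/\Delta)/\gamma$, for any $\gamma>0$. For known $T$, both bounds are proved on an event of probability $1-O(1/T)$. They conjectured that the factor $f(\Delta_i/\Delta)$ cannot be avoided. The answer turns out to depend on which feature of the distribution of $R_T$ is measured, so we study its whole tail.

\paragraph{Our techniques.}
An algorithm with little memory forgets which arms are poor, and tests them again whenever it refines its estimate of the best mean. If each pass improves the precision by a small power of $\log K$, then about $\log K/\log\log K$ passes account for the cost. We divide a total confidence budget $A$ among these passes. A single pass is then unreliable, so we let the next pass repair its mistakes: the only learned information handed on is the name of one arm. Regret far above the typical value requires the best arm to be overlooked in many consecutive passes, and this produces a polynomial tail. Occasional passes at full confidence decide when to stop.

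For the lower bound we cut time into windows, and choose one in which poor arms are tested lightly. We show that a fixed memory state lets the algorithm both test lightly and find the near-optimal arms reliably on only an exponentially small fraction of the instances. So some near-optimal arm is overlooked with noticeable probability, and we make that arm the best one.

To state the results, let $L=\max\{16,\log K\}$ and
\begin{equation}\label{eq:kappa}
\kappa(x)=\min\{1,\ \log(xL)/L\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $A\ge\frac{L}{\log L}\log\max\{L,\log T\}$; for example, any $A\ge\max\{16,\log T\}$ will do. There is an algorithm with $O(1)$ words of space such that, on every instance with a unique best arm,
\[
\Pr[R_T>CxAW]\le e^{-\kappa(x)A}\qquad\text{for all }x\ge1,
\]
where $C$ is an absolute constant.
\end{theorem}

No algorithm with the same typical regret has a substantially lighter tail, even with much more memory.

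\begin{theorem}\label{thm:lower}
For each $\eta\in(0,1/2)$ there are $c_\eta,C_\eta>0$ with the following property. Let $A,x\ge1$ and $T\ge50xAK^2$, and suppose that
\[
\text{(a) }\ S\le K^{1/2-\eta},\qquad\text{or}\qquad\text{(b) }\ S\le K^{1-\eta}\ \text{ and }\ \kappa(x)A\le c_\eta\log K .
\]
If an algorithm with $S$ bits has $\Pr[R_T>AW]\le1/100$ on all Bernoulli instances with a unique best arm, then on some such instance
\[
\Pr[R_T>xAW]\ge e^{-C_\eta(1+\kappa(x)A)} .
\]
\end{theorem}

For example, take $T=K^4$. Every constant-space algorithm with expected regret $O(W\log T)$ then has, on some instance, regret above $W\log^{10}T$ with probability $1/\mathrm{polylog}(T)$. An optimal mean and an optimal high-probability bound therefore require different algorithms. We obtain each of them without knowing the horizon.

\begin{theorem}\label{thm:anytime}
Each of the following is achieved by an algorithm with $O(1)$ words that does not know $T$.
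\begin{enumerate}
\item[(I)] Given $p\ge1$: on every instance and for all $T\ge K$, $\ (\E R_T^p)^{1/p}=O(pW\log T)$.
\item[(II)] Given $\delta\in(0,1/2]$, and with words of $O(\log(T/\delta))$ bits: on every instance with a unique best arm, with probability at least $1-\delta$, for all $T\ge K$,
\[
R_T=O\Bigg(\sum_{i:\Delta_i>0}\frac{f(\Delta_i/\Delta)}{\Delta_i}\log\frac T\delta\Bigg).
\]
\end{enumerate}
\end{theorem}

Part (I) removes the extra factor of \citet{LPSY18} from every moment, and its order cannot be improved even with unlimited memory. Part (II) removes the term $\log^\gamma(1/\Delta_i)$ from their second bound. What remains is the expression in their conjecture, and Theorem~\ref{thm:lower} shows that it is tight in the worst case at $\delta=1/T$.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:known} and~\ref{sec:improved} give the two algorithms for known $T$, and Section~\ref{sec:unknown} proves Theorem~\ref{thm:anytime}. Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}.

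\section{Related Works}\label{sec:related}

Logarithmic regret goes back to \citet{LR85}. The distribution of the regret, without memory constraints, was studied by \citet{AMS09}, \citet{SA11}, \citet{SZZ23} and \citet{FG25}. In that literature heavy tails come from an unknown horizon or from insisting on a very small mean. The tails in Theorem~\ref{thm:lower} are caused by memory, and they persist when $T$ is known.

The closest work is \citet{LPSY18}. From it we take repeated passes against a stored threshold and steps that refine the precision by a polylogarithmic factor. Its appendix suggests adapting the step to the relative cost of near and far arms, and proposes $\Delta_i=i/K$ as a hard instance. Section~\ref{sec:improved} develops the first suggestion, and our hard distribution is a randomized form of the second. Bounded arm memory was studied further by \citet{CK20}. \citet{AKP22} obtain regret $O(W\log^2T)$ with $O(1)$ words. They, \citet{LZWL23} and \citet{HYZ25} prove regret lower bounds for a limited number of passes over a stream of arms.

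In streaming best-arm identification, \citet{AW20} and \citet{JHTX21} avoid a union bound over the arms by testing successful challengers with growing confidence. Our verification step is a variant of that idea. \citet{AW24} and \citet{KW25} prove lower bounds of $\log/\log\log$ type on the number of passes. The latter paper also uses the fact that gaps above $K\Delta$ contribute little, as we do in Lemma~\ref{lem:weights}.

\citet{HLZH26} prove a trade-off between bits of memory and number of batches. We use their memory model, and like them we raise an under-sampled arm by a change of measure restricted to an event. The memory lower bounds listed so far limit passes or batches, whereas ours limits neither. A union bound over memory states against an exponentially small success probability is a standard route to time--space trade-offs \citep{KSW07}. Lemma~\ref{lem:grid} is in the spirit of the relation between influences and $\ell_\infty$ enlargement in \citet{KMS12}.

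\section{Preliminary}\label{sec:prelim}

\paragraph{Notations.}
Logarithms are natural and $[n]=\{1,\dots,n\}$. We write $a\lesssim b$ for $a=O(b)$. Throughout, $2\le K\le T$. A word has $O(\log T)$ bits and, as in \citet{LPSY18}, a reward fits in $O(1)$ words. We set $f(u)=f(1)$ for $u<1$. Then $f$ is nondecreasing and $f(u)/\sqrt u$ is decreasing.

\subsection{Problem Formulations}

\begin{definition}
An \emph{instance} consists of $K$ distributions on $[0,1]$ with means $\mu_i$, not all equal. Pulling an arm returns a fresh sample from its distribution. If $I_t$ is the arm pulled at time $t$, the \emph{regret} is $R_T=\sum_{t\le T}\Delta_{I_t}$.
\end{definition}

Thus $\E R_T$ is the usual pseudo-regret, and always $R_T\le TW$. We write $*$ for a fixed best arm. Sums over $i$ in Sections~\ref{sec:known}--\ref{sec:unknown} range over suboptimal arms unless another range is shown.

\begin{definition}
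An algorithm \emph{uses $S$ bits} if it has a random seed $\omega$ and states $Z_t\in\{0,1\}^S$, with $Z_0$ fixed, such that $I_t$ is a function of $(t,\omega,Z_{t-1})$ and $Z_t$ is a function of $(t,\omega,Z_{t-1})$ and the reward at time $t$.
\end{definition}

The lower bound holds in this model, where the clock, the seed and all computation are free. Our algorithms are ordinary deterministic word RAM algorithms.

\subsection{Concentration Inequalities}

\begin{fact}[Hoeffding]\label{fact:hoeffding}
The average of $n$ i.i.d.\ variables in $[0,1]$ differs from its mean by more than $\eps$ with probability at most $2e^{-2n\eps^2}$.
\end{fact}

We also need the following standard change of measure.

\begin{lemma}\label{lem:change}
Run an algorithm for a fixed number of steps on two Bernoulli instances with means $\mu_j,\mu'_j\in[1/4,3/4]$, and let $\Pr,\Pr'$ be the laws of the run. Let $N_j$ count the pulls of arm $j$. If $\sum_jN_j(\mu_j-\mu'_j)^2\le D$ on an event $E$, then $\Pr'(E)\ge\Pr(E)^2e^{-6D}$.
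\end{lemma}
\begin{proof}
Let $\Lambda$ be the likelihood ratio of $\Pr$ to $\Pr'$. Under $\Pr$, a pull of arm $j$ multiplies $\Lambda$ by a factor with conditional mean $1+(\mu_j-\mu_j')^2/(\mu'_j(1-\mu'_j))\le e^{6(\mu_j-\mu'_j)^2}$. Hence $\E[\Lambda e^{-6\sum_jN_j(\mu_j-\mu'_j)^2}]\le1$. By Cauchy--Schwarz, $\Pr(E)^2\le\E[1_E\Lambda]\,\E[1_E/\Lambda]\le e^{6D}\Pr'(E)$.
\end{proof}

\section{TailConstSpace with known $T$}\label{sec:known}

We prove Theorem~\ref{thm:main} with $L$ as a free parameter. This also covers instances with several best arms.

\begin{theorem}\label{thm:known}
Let $L\ge\max\{16,\log K\}$ and $A\ge\frac{L}{\log L}\log\max\{L,\log T\}$, and define $\kappa$ by \eqref{eq:kappa}. There is an algorithm with $O(1)$ words such that, if the best arm is unique or $L\ge\log T$, then $\Pr[R_T>CxAW]\le e^{-\kappa(x)A}$ for all $x\ge1$. Here $C\ge1$ is an absolute constant.
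\end{theorem}

We may assume $A\le T$, since $R_T\le TW$. Algorithm~\ref{alg:main} uses the parameters
\[
\ell=\frac{A\log L}{L},\quad c=\lceil10\ell\rceil,\quad P=\Big\lceil\frac L{\log L}\Big\rceil,\quad h=\Big\lfloor\frac{\log_2L}4\Big\rfloor,\quad\lambda=2^h,\quad\eps_r=\lambda^{-r}.
\]
They satisfy
\begin{equation}\label{eq:params}
\begin{gathered}
\max\{2,L^{1/8}\}\le\lambda\le L^{1/4},\qquad\lambda^3\lesssim P\le L,\qquad10A\le cP\lesssim A,\\
e^\ell\ge\max\{L,\log T\},\qquad A\ge\max\{\ell,L\}.
\end{gathered}
\end{equation}

\begin{algorithm}[t]
\caption{Optimal tail in constant space (Theorem~\ref{thm:known}). Play ends after $T$ pulls.}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Est}{$i,j,c$}
\State Pull arm $i$ exactly $c4^j$ times and \Return the average reward
\EndProcedure
\Procedure{Test}{$i,\theta,k,c$}
\For{stages $j=1,\dots,k$}
\State \textbf{if} $\Est(i,j,c)<\theta-2\cdot2^{-j}$ \textbf{then} \Return reject
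\EndFor
\State \Return accept
\EndProcedure
\Procedure{Pass}{$a,k,c,P$}
\State $b\gets1$, $\theta\gets\Est(a,k,c)$ \Comment{first estimate}
\For{$i=1,\dots,K$}
\If{$\Test(i,\theta+5\cdot2^{-k},k,c)$ accepts}
\State $b\gets b+1$, $u\gets\Est(i,k,c\min\{b,P\})$ \Comment{verification}
\State \textbf{if} $u>\theta$ \textbf{then} $a\gets i$, $\theta\gets u$
\EndIf
\EndFor
\State \Return $a$
\EndProcedure
\Procedure{Certify}{$a,k,c$}
\State $\theta\gets\Est(a,k,c)-2^{-k}$
\State Run $\Test(i,\theta,k,c)$ for every $i\ne a$, and succeed if all of them reject
\EndProcedure
\Procedure{TailConstSpace}{$K,T,A,L$}
\State $a\gets1$
\For{rounds $r=1,2,\dots$}
\State $a\gets\Pass(a,hr,c,P)$
\State \textbf{if} $P$ divides $r$ \textbf{then} run $\Certify(a,hr,cP)$; if it succeeds, pull $a$ from now on
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

The algorithm stores a constant number of indices, counters and reward sums, each bounded by a polynomial in $T$. So it uses $O(1)$ words.

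\begin{definition}
A call $\Est(i,j,\cdot)$ is \emph{$y$-accurate} if its output is within $y2^{-j}$ of $\mu_i$. A call of $\Test$ or $\Certify$ is $y$-accurate if all its calls of $\Est$ are. \emph{Accurate} means $1$-accurate. The \emph{direct estimates} of a pass are its first estimate and its verifications.
\end{definition}

By Fact~\ref{fact:hoeffding}, given the past, $\Est(i,j,c)$ fails to be $y$-accurate with probability at most $2e^{-2cy^2}$. The next three lemmas are deterministic and hold for any positive integers $c,P$. In them $\eps=2^{-k}$ and $y,z\ge1$, and we write $w_i(\eps)=1/\max\{\Delta_i,\eps\}$.

\begin{lemma}\label{lem:test}
Suppose $\Test(i,\theta,k,c)$ is $y$-accurate.
\begin{enumerate}
\item If the arm survives stage $j$, then $\mu_i\ge\theta-3y2^{-j}$. If $y=1$ and the arm is rejected at stage $j$, then $\mu_i<\theta-2^{-j}$.
\item Let $\theta\ge\mu_*-z\eps$. If $\Delta_i>2z\eps$, the call has regret $O(cy^2w_i(\eps))$. If $\Delta_i\le2z\eps$, it has regret at most $2c\Delta_i/\eps^2\le8cz^2w_i(\eps)$, and so does a call $\Est(i,k,c)$.
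\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is immediate from the rejection rule. A test that ends at stage $j$ makes at most $2c4^j$ pulls, which gives the second case of part 2. In the first case, surviving stage $j$ forces $\Delta_i/2\le3y2^{-j}$. So the last stage has $2^j\le12y/\Delta_i$, and there are $O(cy^2/\Delta_i^2)$ pulls.
\end{proof}

\begin{lemma}\label{lem:pass}
Suppose the direct estimates of $\Pass(a,k,c,P)$ are $y$-accurate. Let $D$ and $D'$ be the gaps of its input and output arms. Then $\mu_*-D-y\eps\le\theta\le\mu_*+y\eps$ throughout, and $D'\le D+2y\eps$. If the test of arm $*$ is accurate, then $D'\le5y\eps$.
\end{lemma}
\begin{proof}
The value $\theta$ never decreases and is always within $y\eps$ of the mean of the current arm $a$. This gives the first two claims. If an accurate test rejects $*$, then $\mu_*<\theta+4\eps$ by Lemma~\ref{lem:test}. If it accepts, then $\theta\ge\mu_*-y\eps$ after the verification. In both cases the final $\theta$ is at least $\mu_*-4y\eps$.
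\end{proof}

\begin{lemma}\label{lem:certify}
In an accurate call $\Certify(a,k,c)$ we have $\theta\in[\mu_a-2\eps,\mu_a]$. The call succeeds only if $a$ is a best arm. It does succeed if $a$ is the unique best arm and $\Delta>5\eps$.
\end{lemma}
\begin{proof}
The range of $\theta$ follows from accuracy. By Lemma~\ref{lem:test}, a rejected arm has $\mu_i<\mu_a$, and an accepted arm has $\mu_i\ge\mu_a-5\eps$.
\end{proof}

Round $\bar r=\lceil(\log_4T)/h\rceil$ alone would take at least $T$ pulls. We therefore let the first $\bar r$ rounds run to completion, unless a certification ends them earlier. This can only increase the regret. By \eqref{eq:params}, $\bar r\le h\bar r\le e^{2\ell}$.

Let $r_0$ be the first $r$ with $\eps_r<\Delta$. Put $r_{\max}=\min\{\bar r,r_0+2P+12\}$ if the best arm is unique, and $r_{\max}=\bar r$ otherwise. Write $w_{i,r}=w_i(\eps_r)$, and call $(i,r)$ \emph{near} if $\Delta_i\le12\lambda\eps_r$. Sums of $w_{i,r}$ are over suboptimal $i$ and $r\le r_{\max}$.

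\begin{lemma}\label{lem:weights}
We have $\ \sum w_{i,r}\lesssim PW$, $\ \sum_{P\mid r}w_{i,r}\lesssim W$, and $\ \sum_{\mathrm{near}}w_{i,r}\lesssim W$.
\end{lemma}
\begin{proof}
For arm $i$, the rounds with $\eps_r\ge\Delta_i$ contribute at most $2/\Delta_i$. Let $\nu_i$ be the number of other rounds, each of which contributes $1/\Delta_i$. At most $1+\nu_i/P$ of them are multiples of $P$, and at most five are near. So it suffices to show $\sum_i\nu_i/\Delta_i\lesssim PW$.

If $L\ge\log T$, then $\nu_i\le\bar r\lesssim P$. If the best arm is unique, then $\nu_i\lesssim P+\log(\Delta_i/\Delta)/\log L$. Since $\log(\Delta_i/\Delta)\le\log K+\Delta_i/(K\Delta)$, the claim follows from
\[
\sum_i\frac{\log(\Delta_i/\Delta)}{\Delta_i}\le W\log K+\frac1\Delta\le2LW.\qedhere
\]
\end{proof}

Let $\xi_0$ be the event that all calls of $\Est$ are $L$-accurate and that those with last argument $cP$ are accurate. There are at most $4Kh\bar r^2\le4e^{5A}$ calls, and each violates this with probability at most $2e^{-2cP}\le2e^{-20A}$. Hence
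\begin{equation}\label{eq:xi0}
\Pr(\neg\xi_0)\le\tfrac12e^{-A}.
\end{equation}
Call $(i,r)$ \emph{bad} if the pass of round $r$ is run and its test of arm $i$ is not accurate, and \emph{good} otherwise. Given the past, a pair is bad with probability at most $2h\bar re^{-2c}\le e^{-c}$.

We first give a crude bound that tolerates runs of failures.

\begin{lemma}\label{lem:crude}
Let $1\le m\le P$. Suppose $\xi_0$ holds and $(*,r)$ is never bad in $m$ consecutive rounds. Then no regret is incurred after round $r_{\max}$, and $R_T\lesssim L^3\lambda^{2m}AW$.
\end{lemma}
\begin{proof}
Let $D_1=\Delta_1$, and let $D_{r+1}$ be the gap of the arm returned by the pass of round $r$. For $r>m$, choose $s\in[r-m,r-1]$ with $(*,s)$ good. Lemma~\ref{lem:pass} gives
\[
D_r\le5L\eps_s+2L\sum_{s'>s}\eps_{s'}\le7L\lambda^m\eps_r .
\]
The final bound also holds for $r\le m$, because $D_r\le1$.

By Lemma~\ref{lem:certify}, the algorithm never commits to a suboptimal arm. Since $\lambda^{12}\ge16L$, every round $r\ge r_0+m+12$ has $D_{r+1}<\Delta$ and $5\eps_r<\Delta$. If the best arm is unique, the first certification in such a round succeeds. This proves the first claim.

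Every threshold used in round $r$ is at least $\mu_*-z\eps_r$, with $z=8L\lambda^m$. A verification makes at most $P$ times as many pulls as the test before it. By Lemma~\ref{lem:test}, arm $i$ therefore has regret $O(cPz^2w_{i,r})$ in round $r$. By Lemma~\ref{lem:weights} the total is $O(cP^2z^2W)=O(L^3\lambda^{2m}AW)$.
\end{proof}

The next lemma removes the powers of $L$ on typical runs.

\begin{lemma}\label{lem:fine}
There is an event $\xi_1$ with $\Pr(\xi_0\setminus\xi_1)\le\frac12e^{-5\ell}$ such that $R_T\lesssim AW$ on $\xi_0\cap\xi_1$.
\end{lemma}
\begin{proof}
Put $B=\sum_{\mathrm{bad}}w_{i,r}$. Let $\xi_1$ be the event that no pair $(*,r)$ is bad, all direct estimates are accurate, and $B\le L^{-3}\sum w_{i,r}$. The first condition fails with probability at most $\bar re^{-c}$. On $\xi_0$, the $b$-th direct estimate of a pass is accurate when $b\ge P$. So the second condition contributes at most $\bar r\sum_{b\ge1}2e^{-2cb}\le\bar re^{-c}$. The third fails with probability at most $L^3e^{-c}$, by Markov's inequality. The total is at most $3e^{-7\ell}\le\frac12e^{-5\ell}$.

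Assume $\xi_0\cap\xi_1$. Then $B\lesssim W/L^2$. By Lemma~\ref{lem:crude} with $m=1$, only rounds $r\le r_{\max}$ matter. By Lemma~\ref{lem:pass}, $D_{r+1}\le5\eps_r$, and during the pass of round $r$,
\begin{equation}\label{eq:range}
\mu_*-6\lambda\eps_r\le\theta\le\mu_*+\eps_r .
\end{equation}
Note that $6\lambda\le L$. We split the regret into four parts and bound each by $O(cPW)=O(AW)$, using Lemmas~\ref{lem:test} and~\ref{lem:weights}.

\emph{Certifications.} Their thresholds are at least $\mu_*-7\eps_r$, so they cost $O(cP\sum_{P\mid r}w_{i,r})$.

\emph{First estimates, and tests of good pairs.} These cost $O(c\sum w_{i,r}+c\lambda^2\sum_{\mathrm{near}}w_{i,r})$.

\emph{Tests and verifications of bad pairs.} The tests are $L$-accurate, so the cost is $O(cPL^2B)$.

\emph{Verifications of good pairs.} If $(i,r)$ is good and accepted, then $\mu_i\ge\theta+2\eps_r$. So the pair is near, and its verification raises $\theta$ by at least $\eps_r$. By \eqref{eq:range} this happens at most $7\lambda$ times in a pass. It cannot happen after a best arm has been verified in that pass, because then $\theta\ge\mu_*-\eps_r$. Hence the counter at such a verification satisfies $b\le1+7\lambda+U_r$, where $U_r$ is the number of suboptimal arms $j$ for which $(j,r)$ is bad and accepted. Each such $j$ has $\Delta_j\le4L\eps_r$ by Lemma~\ref{lem:test}, so $\sum_rU_r/\eps_r\le4LB$. A verification costs at most $cb\Delta_i/\eps_r^2$. The total for this part is therefore
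\[
O\Big(c\lambda^3\sum_{\mathrm{near}}w_{i,r}+c\lambda^2\sum_r\frac{U_r}{\eps_r}\Big)=O(c\lambda^3W+c\lambda^2LB)=O(cPW).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
If $x\le L^4$, then $\kappa(x)A\le\min\{A,5\ell\}$, so \eqref{eq:xi0} and Lemma~\ref{lem:fine} suffice. If $x>L^4$, take
\[
m=\min\{P,\ \lfloor2\log(x/L^3)/\log L\rfloor\}.
\]
Then $L^3\lambda^{2m}\le x$. Also $5\ell m\ge\kappa(x)A$, because $\ell P\ge A$ and $\log(x/L^3)\ge\frac15\log(xL)$. The probability that $(*,r)$ is bad in some $m$ consecutive rounds is at most $\bar re^{-cm}\le\frac12e^{-5\ell m}$. Now apply \eqref{eq:xi0} and Lemma~\ref{lem:crude}.
\end{proof}

\section{Improved Algorithm for High Confidence}\label{sec:improved}

At confidence $1-\delta$, Theorem~\ref{thm:main} pays a factor of order $f(K)$ on every instance. For $\delta\le1/T$ we can adapt this factor to the gaps.

\begin{theorem}\label{thm:improved}
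For known $T$ and $\delta\in(0,1/2]$, there is an algorithm with $O(1)$ words such that, on every instance with a unique best arm, with probability at least $1-\delta$,
\[
R_T\lesssim\sum_i\frac{f(\Delta_i/\Delta)}{\Delta_i}\log\frac T\delta .
\]
\end{theorem}

Set $c=\lceil4\log(T/\delta)\rceil$. We may assume $c\le T$. Algorithm~\ref{alg:improved} estimates $\Phi(\eps)=\sum_iw_i(\eps)$, which measures the cost of a round at precision $\eps=2^{-k}$. It takes longer steps the longer $\Phi$ has stayed nearly constant.

\begin{algorithm}[t]
\caption{Adaptive steps at high confidence (Theorem~\ref{thm:improved}). Play ends after $T$ pulls.}\label{alg:improved}
\begin{algorithmic}[1]
\State $a\gets1$, $k\gets1$, $V_0\gets0$
\Loop
\State $a\gets\Pass(a,k,c,1)$
\State Run $\Certify(a,k,c)$; if it succeeds, pull $a$ from now on
\State $V\gets\sum_{i\in[K]\setminus\{a\}}2^{j_i}$, where $j_i$ is the last stage of the test of $i$ in $\Certify$ \Comment{a running sum}
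\State \textbf{if} $V>40V_0$ \textbf{then} $V_0\gets V$, $g\gets1$ \textbf{else} $g\gets g+1$
\State $k\gets k+1+\lfloor\frac12\log_2g\rfloor$
\EndLoop
\end{algorithmic}
\end{algorithm}

As before, let every round begun by time $T$ run to completion. A round takes at least $4^k$ pulls, and the next value of $k$ is at most $2k$. So these rounds have $k\le\log_2T$, the space is $O(1)$ words, and there are at most $4T^3$ calls of $\Est$. With probability at least $1-\delta$ all of them are accurate, which we assume in the next two proofs. By Lemma~\ref{lem:pass}, a pass at precision $\eps$ returns an arm of gap at most $5\eps$.

\begin{lemma}\label{lem:V}
In a round at precision $\eps$ we have $\Phi(\eps)\le V\le20\Phi(\eps)$.
\end{lemma}
\begin{proof}
The threshold of $\Certify$ lies in $[\mu_*-7\eps,\mu_*]$. By Lemma~\ref{lem:test}, a rejected arm has $2^{j_i}>1/\Delta_i$. An accepted arm has $2^{j_i}=1/\eps$. An arm that survives stage $j$ has $\Delta_i\le10\cdot2^{-j}$. Thus $w_i(\eps)\le2^{j_i}\le20w_i(\eps)$. If $a\ne*$, then $V$ contains the term of $*$ in place of the term of $a$. That term is $1/\eps\in[w_a(\eps),5w_a(\eps)]$.
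\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improved}]
Divide the rounds whose certification fails into phases, starting a new phase at each round that sets $g$ to $1$. Let phase $q$ have $g_q$ rounds and initial precision $\sigma_q$. Put $\Phi_q=\Phi(\sigma_q)$ and $\Phi_0=0$. By Lemma~\ref{lem:V}, $\Phi_q\ge2\Phi_{q-1}$, and $\Phi\le800\Phi_q$ throughout phase $q$.

By Lemma~\ref{lem:certify}, certification fails only if $\eps\ge\Delta/5$. A step with counter $g$ divides $\eps$ by a factor between $\max\{2,\sqrt g\}$ and $2\sqrt g$. Therefore $\sqrt{(g_q-1)!}\le5\sigma_q/\Delta$, and so
\begin{equation}\label{eq:phase}
g_q\lesssim f(\sigma_q/\Delta).
\end{equation}

The first round costs $O(cW)$. Charge each later round to its predecessor, whose precision and counter we call $\eps$ and $g$. All thresholds in the later round are at least $\mu_*-6\eps$. By Lemma~\ref{lem:test} its regret is
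\[
O\Big(c\Phi(\eps)+cg\sum_{i:\Delta_i\le12\eps}\Delta_i/\eps^2\Big).
\]
Over a phase with final precision $\eps'$, the terms $\Delta_i/\eps^2$ of arm $i$ are dominated by a geometric series with sum $O(w_i(\eps'))$. So phase $q$ is charged $O(cg_q\Phi_q)$. By \eqref{eq:phase} and $\Phi_q\le2(\Phi_q-\Phi_{q-1})$,
\[
R_T\lesssim cW+c\sum_q(\Phi_q-\Phi_{q-1})f(\sigma_q/\Delta).
\]
Arm $i$ contributes at most $w_i(\sigma_q)$ to $\Phi_q-\Phi_{q-1}$, and nothing if $q>1$ and $\sigma_{q-1}\le\Delta_i$. Its contribution to the last sum is thus at most
\[
\frac{f(\Delta_i/\Delta)}{\Delta_i}+\sum_{q:\sigma_q>\Delta_i}\frac{f(\sigma_q/\Delta)}{\sigma_q}\lesssim\frac{f(\Delta_i/\Delta)}{\Delta_i},
\]
because $f(u)/\sqrt u$ decreases and the $\sigma_q$ are distinct powers of two.
\end{proof}

We can now identify the cost of small memory at a given confidence. Let $A^*$ be the infimum of those $A$ for which some $S$-bit algorithm has $\Pr[R_T>AW]\le\delta$ on every instance with a unique best arm.

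\begin{corollary}\label{cor:quantile}
Fix $\eta\in(0,1/2)$ and let $K$ be large in terms of $\eta$. Let $\delta\le1/\log T$, $T\ge K^3\log(1/\delta)$, and $S\ge C'\log T$ for a large enough constant $C'$. If $S\le K^{1/2-\eta}$, or if $S\le K^{1-\eta}$ and $\delta\ge K^{-1/\eta}$, then
\[
A^*=\Theta_\eta\left(\log\frac1\delta\cdot\frac{\log K}{\log\log K}\right).
\]
\end{corollary}
\begin{proof}
Put $A_0=\log(1/\delta)L/\log L$, so that $\kappa(1)A_0=\log(1/\delta)$. Theorem~\ref{thm:main} gives $A^*\le CA_0$. Suppose the guarantee held for $A=\alpha A_0$, with $\alpha>0$ small in terms of $\eta$. Theorem~\ref{thm:lower} applies with $x=1$ and gives $\delta\ge e^{-C_\eta}\delta^{\alpha C_\eta}\ge e^{-C_\eta}\sqrt\delta$. This is false for large $K$, since $\delta\le1/\log K$.
\end{proof}

Since $f(u)\le f(K)(1+u/K)$, every instance satisfies $\sum_if(\Delta_i/\Delta)/\Delta_i\le2f(K)W$. Take $\delta=1/T$, $K$ large, and $K^4\le T\le\exp(K^{1/3})$. Corollary~\ref{cor:quantile} then shows that every $O(1)$-word algorithm has, on some instance, regret
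\[
\Omega\Big(\sum_i\frac{f(\Delta_i/\Delta)}{\Delta_i}\log T\Big)
\]
with probability greater than $1/T$. This is the high-probability form of the conjecture of \citet{LPSY18}, and Theorem~\ref{thm:improved} matches it.

\section{Unknown Horizon $T$}\label{sec:unknown}

As in \citet{AO10} and \citet{LPSY18}, we restart on epochs of lengths $T_l=T_0^{2^l}$, $l\ge0$. The epochs begun by time $T$ satisfy $T_l\le\max\{T_0,T^2\}$, so $\sum_l\log T_l\lesssim\log(T_0T)$.

\begin{proof}[Proof of Theorem~\ref{thm:anytime}]
(I) First let $T$ be known, and apply Theorem~\ref{thm:known} with $L=\max\{16,\log T\}$ and $A=2pL$. The variable $Y=R_T/(CAW)$ is at most $T$, and $\Pr[Y>x]\le x^{-2p}+T^{-2p}$ for $x\ge1$. Hence
\[
\E Y^p\le1+\int_1^Tpx^{p-1}(x^{-2p}+T^{-2p})\,dx\le3 .
\]
For unknown $T$, take $T_0=K$ and add the bounds for the epochs by Minkowski's inequality.

(II) Take $T_0=\lceil K/\delta\rceil$, and use Theorem~\ref{thm:improved} with failure probability $1/T_l$ in epoch $l$. These probabilities sum to at most $\delta$, and $\sum_l\log T_l\lesssim\log(T/\delta)$.
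\end{proof}

The order $pW\log T$ in (I) is optimal with any amount of memory, once $T\ge(pK)^2$ and $T$ exceeds a constant. Indeed, suppose $(\E R_T^p)^{1/p}\le AW/100$ on all instances, with $1\le A\le p\log T$. Markov's inequality and Lemma~\ref{lem:classical} below give $\frac T8(e^{-48A}/5)^{1/p}\le4AK$, which forces $A\gtrsim p\log T$.

\section{Conclusion}

We found the optimal regret tail in constant space, up to constant factors in the threshold and in the exponent. Moments of the regret can be as small as with unlimited memory, while high quantiles are larger by a factor of order $\log K/\log\log K$ in the worst case. Two cases remain open. With more than about $\sqrt K$ bits, our lower bound covers only probabilities that are at least inverse polynomial in $K$. With several best arms, our tail bound has $\log T$ in place of $\log K$, and we have not shown that this is necessary.

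\appendix
\section{Proof of the Lower Bound for Stochastic Bandits}\label{app:lower}

Fix an algorithm with $\Pr[R_T>AW]\le1/100$ on all Bernoulli instances with a unique best arm. Number the arms $0,1,\dots,n$, where $n=K-1$. In this appendix $L=\max\{16,\log K\}$, implicit constants may depend on $\eta$, and the parameter names of Section~\ref{sec:known} are reassigned. We begin with the classical argument, which does not use the memory bound.

\begin{lemma}\label{lem:classical}
On some Bernoulli instance with a unique best arm and $W\le4n$, we have $R_T\ge(T-32A)/4$ with probability at least $e^{-48A}/5$.
\end{lemma}
\begin{proof}
Give arm $0$ mean $1/2$ and the others mean $1/4$. With probability at least $0.99$ the others receive at most $16An$ pulls in total. So some arm $i\ge1$ is pulled at most $32A$ times with probability at least $0.49$. Raise $\mu_i$ to $3/4$ and apply Lemma~\ref{lem:change} with $D=8A$.
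\end{proof}

Put $\lambda=\lceil10^4xL^2\rceil$ and $Q=\lfloor\eta\log n/(5\log\lambda)\rfloor$. If $Q=0$ or $K$ is bounded in terms of $\eta$, then $\kappa(x)\gtrsim1$, and Lemma~\ref{lem:classical} proves Theorem~\ref{thm:lower}. So assume $Q\ge1$ and $K$ large. Define
\[
\ell=1+\frac AQ,\qquad g_q=\lceil n^{1-\eta/2}\rceil\lambda^{Q+1-q},\qquad t_q=\Big\lceil\frac{\ell n^2}{g_q}\Big\rceil\qquad(1\le q\le Q+1).
\]
Then $A/L\le\ell\lesssim1+\kappa(x)A$, all $g_q$ lie in $[n^{1-\eta/2},n^{1-\eta/4}]$, and $t_{Q+1}\le T$. For $q\le Q$, \emph{window $q$} is the time interval $(t_q,t_{q+1}]$.

Draw $v$ uniformly from $[n]^n$, independently of the seed, and set
\[
\mu_0=\frac12,\qquad\mu_i=\frac12-\frac{v_i}{4n}\quad(i\in[n]).
\]
The instance has $W(v)=\sum_i4n/v_i$, with mean at most $8nL$. So $W(v)\le800nL$ with probability at least $0.99$. Let $W_{-i}(v)$ be this sum without its $i$-th term.

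\subsection{A Window with Few Pulls of Poor Arms}

\begin{lemma}\label{lem:window}
There are $q\le Q$ and integers $h\in[n^{1-\eta/10},n/2]$ and $m\lesssim\ell n^2/h^2$ with the following property. With probability at least $0.97$ over $v$ and the run, fewer than $h/40$ arms with $v_i\in(h/2,4h]$ are pulled more than $m$ times in window $q$.
\end{lemma}
\begin{proof}
The event $\xi=\{R_T\le800AnL\}$ has probability at least $0.98$. Let $h$ range over the powers of two in the stated interval; there are at least $\eta L/10$ of them. Let $R_{q,h}$ be the regret in window $q$ from arms with $v_i\in(h/2,4h]$. Since $\sum_{q,h}R_{q,h}\le3R_T$, some pair $(q,h)$ has $\E[R_{q,h}1_\xi]\lesssim An/Q\le\ell n$. Thus $\Pr[R_{q,h}>C_1\ell n]\le0.03$ for some $C_1=C_1(\eta)$. Each of these arms has gap above $h/(8n)$, so $m=\lceil320C_1\ell n^2/h^2\rceil$ works.
\end{proof}

Fix these $q,h,m$, and put
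\[
g=g_q,\qquad F=[g],\qquad J=\{h+1,\dots,2h\},\qquad m'=100t_q/g .
\]
Arms with $v_i\in F$ are near-optimal, and arms with $v_i\in J$ are poor. Let $N_i$ and $N'_i$ count the pulls of arm $i$ in the window and before it. At most $g/100$ arms have $N'_i>m'$. The event that arm $i$ is overlooked is
\[
E_i=\{N'_i\le m',\ N_i\le m\}.
\]

\subsection{Some Near-Optimal Arm Is Overlooked}

The difficulty is that the memory could hold a checksum of the set of near-optimal arms, and so reveal that one of them has been missed. We will defeat this by moving the other means slightly. The next lemma supplies the required perturbations.

\begin{lemma}\label{lem:grid}
Let $s\ge1$ be an integer and $G\subseteq[n]^n$. Suppose each $v\in G$ has sets $B(v),M(v)\subseteq[n]$ with $|B(v)|\le|J|/10$ and $|M(v)|\le|F|/10$. Suppose also that $i\in B(v)$ or $i\in M(v')$ whenever $v,v'\in G$ satisfy
\begin{equation}\label{eq:pair}
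\operatorname{dist}(v_i,J)\le s,\qquad\operatorname{dist}(v'_i,F)\le s,\qquad|v_j-v'_j|\le2s\ \text{ for all }j\ne i .
\end{equation}
Then $|G|\le(3/5)^sn^n$.
\end{lemma}
\begin{proof}
For an integer $0\le u<s$, let $H$ and $H'$ be the sets of points of $[n]^n$ within $\ell_\infty$ distance $u$ and $u+1$ of $G$. It suffices to prove $|H|\le\frac35|H'|$. A \emph{line} is a set of $n$ points that differ only in one coordinate, its direction. Call a line \emph{full} if it is contained in $H'$. We count full lines in two ways.

In each of the $n$ directions, at least $|H|/n$ lines meet $H$. So at least $|H|$ lines meet $H$ in all. Let $H^0=H$, and obtain $H^i$ from $H^{i-1}$ by adding all neighbors in direction $i$. Then $H^n=H'$. A line in direction $i$ that meets $H$ and is not full meets $H^{i-1}$ without being contained in it. It therefore contains a point of $H^i\setminus H^{i-1}$. Parallel lines are disjoint, so there are at most $|H'|-|H|$ such lines over all directions. Hence at least $2|H|-|H'|$ lines are full.

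For each $w\in H'$ choose $\phi(w)\in G$ within distance $s$. Consider a full line in direction $i$. If its points $w,w'$ have $w_i\in J$ and $w'_i\in F$, then $\phi(w),\phi(w')$ satisfy \eqref{eq:pair}. So either $i\in B(\phi(w))$ for all $|J|$ such points $w$, or $i\in M(\phi(w'))$ for all $|F|$ such points $w'$. A point and a direction determine a line. The number of full lines is thus at most
\[
\sum_{w\in H'}\left(\frac{|B(\phi(w))|}{|J|}+\frac{|M(\phi(w))|}{|F|}\right)\le\frac{|H'|}5 .
\]
The two counts give $2|H|\le\frac65|H'|$.
\end{proof}

\begin{lemma}\label{lem:overlook}
Under hypothesis (a) or (b) of Theorem~\ref{thm:lower}, there are $v$ and $i$ with $v_i\le2g$, $W_{-i}(v)\le800nL$ and $\Pr(E_i\mid v)\ge e^{-O(\ell)}$.
\end{lemma}
\begin{proof}
Let $U$ count the arms $i\in[n]$ for which $v_i\le2g$, $W_{-i}(v)\le800nL$, and $E_i$ occurs. The expected number of arms with $v_i\le2g$ is $2g$. So it suffices to show $\E U\ge\rho g/20$ for some $\rho\ge e^{-O(\ell)}$. Let $Z$ be the state at time $t_q$. Given $(\omega,Z,v)$, the run in the window is independent of the earlier history.

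\medskip\noindent\emph{Case (a).}
Put $s=2S+5$. For large $K$ we have $s^2\le g_{q+1}\le g\le h/2$. Fix a seed $\omega$ and a state $z$. Let $p_i(v)$ be the probability that $N_i\le m$ when the window is started from $z$ on instance $v$.

Suppose $v,v',i$ satisfy \eqref{eq:pair}. Then $v_i\in(h/2,4h]$ and $v'_i\le2g$. On the event $N_i\le m$,
\[
\sum_jN_j(\mu_j-\mu'_j)^2\le m\Big(\frac hn\Big)^2+t_{q+1}\Big(\frac s{2n}\Big)^2\lesssim\ell .
\]
By Lemma~\ref{lem:change}, there is $\rho\ge e^{-O(\ell)}$, not depending on $\omega,z,v,v',i$, such that $p_i(v)\ge1/2$ implies $p_i(v')\ge\rho$. Define
\[
B(v)=\{i:v_i\in(h/2,4h],\ p_i(v)<1/2\},\qquad M(v)=\{i:v_i\le2g,\ p_i(v)\ge\rho\}.
\]
Lemma~\ref{lem:grid} applies to $G_{\omega,z}=\{v:|B(v)|\le h/10,\ |M(v)|\le g/10\}$. A union bound over $z$ gives
\[
\Pr[v\in G_{\omega,Z}]\le2^S(3/5)^s\le0.1 .
\]

Now evaluate $B$ and $M$ at the actual $(\omega,Z,v)$. If $|B|>h/10$, the fraction of arms in $B$ with $N_i>m$ has conditional mean above $1/2$. It is then at least $1/4$ with conditional probability at least $1/3$. So Lemma~\ref{lem:window} gives $\Pr[|B|>h/10]\le0.09$. With probability at least $0.8$ we therefore have both $|M|>g/10$ and $W(v)\le800nL$. In that case at least $0.09g$ arms of $M$ have $N'_i\le m'$, and each of them has $N_i\le m$ with conditional probability at least $\rho$. Hence $\E U\ge0.07\rho g$.

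\medskip\noindent\emph{Case (b).}
Given $v$, draw in advance the sequence of rewards that each arm would pay in the window. Let $Y_i\in\{0,1\}^m$ be the first $m$ rewards of arm $i$. Let $\pi_F$ and $\pi_J$ be the laws of $Y_i$ given $v_i\in F$ and given $v_i\in J$. By Lemma~\ref{lem:change} and Jensen's inequality, there is $\rho$ with $e^{-O(\ell)}\le\rho\le1/10$ such that $\pi_F(E)\ge10\rho\,\pi_J(E)^2$ for every set $E$. Put
\[
\mathcal T=\{y:\pi_F(y)\ge\rho\,\pi_J(y)\},\qquad\psi(y)=\rho\,\frac{\pi_J(y)}{\pi_F(y)}1_{\mathcal T}(y)\in[0,1].
\]
Taking $E$ to be the complement of $\mathcal T$ shows that $\pi_J(\mathcal T)\ge0.9$. If $c_\eta$ is small enough and $K$ is large, then $\rho\ge n^{-\eta/4}$ and $\ell\lesssim L$. It follows that $S\le\rho g/40$ and $mg\le n$.

Let $\beta=\rho g/(4h)$ and
\[
X_i=1\{v_i\in F\}\,\psi(Y_i)-\beta\,1\{v_i\in J\}\,1_{\mathcal T}(Y_i).
\]
Given $Y_i=y$, the probabilities of $v_i\in F$ and $v_i\in J$ are in the ratio $g\pi_F(y):h\pi_J(y)$. Since $e^{-\psi}\le1-\psi/2$ and $e^\beta\le1+2\beta$, we get $\E[e^{-X_i}\mid Y_i]\le1$.

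For each state $z$, run the window from $z$ on the drawn rewards, and let $X(z)$ be the sum of $X_i$ over the arms $i\in[n]$ pulled at most $m$ times. Fix $z$, and condition on $\omega$, on all the $Y_i$, and on the rewards seen in this run. The likelihood factorizes over the arms, so the $v_i$ remain independent. For an arm pulled at most $m$ times, the conditional law of $v_i$ is its law given $Y_i$. Hence $\E e^{-X(z)}\le1$. Summing over $z$ gives $\E e^{-X(Z)}\le2^S$, and so $\E X(Z)\ge-S$ by Jensen's inequality.

By Chebyshev's inequality, at least $0.9h$ arms have $v_i\in J$ with probability at least $0.99$. Together with Lemma~\ref{lem:window} and $\pi_J(\mathcal T)\ge0.9$, this shows that the expected number of arms with $v_i\in J$, $N_i\le m$ and $Y_i\in\mathcal T$ is at least $h/2$. Therefore
\[
\E\sum_i1\{v_i\in F,\ N_i\le m\}\,\psi(Y_i)\ge\frac{\beta h}2-S\ge\frac{\rho g}{10}.
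\]
We discard two kinds of terms. Since $mg\le n$, the laws of $Y_i$ for any two values of $v_i$ in $F$ have likelihood ratio at most $(1+g/n)^m\le3$. So, given $v$ and the history before the window, $\psi(Y_i)$ has mean at most $3\rho$ whenever $v_i\in F$. The terms with $N'_i>m'$ thus contribute at most $0.03\rho g$. Since $W_{-i}(v)$ is independent of $(v_i,Y_i)$, the terms with $W_{-i}(v)>800nL$ contribute at most $0.01\rho g$. The remaining terms sum to at most $U$, so $\E U\ge0.06\rho g$.
\end{proof}

\subsection{Making the Overlooked Arm the Best}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $v$ and $i$ from Lemma~\ref{lem:overlook}, and raise $\mu_i$ to $1/2+g/(4n)$. Arm $i$ is now the unique best arm, every other gap is at least $g/(4n)$, and the new instance has
\[
W\le W_{-i}(v)+4n/g\le801nL .
\]
The mean moved by at most $g/n$, and $m+m'\lesssim\ell n^2/g^2$. By Lemma~\ref{lem:change}, applied to the first $t_{q+1}$ steps, $E_i$ still has probability at least $e^{-O(\ell)}$.

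For large $K$ we have $t_{q+1}\ge\lambda\ell n^2/g\ge2(m+m')$. So on $E_i$,
\[
R_T\ge\frac g{4n}\cdot\frac{t_{q+1}}2\ge\frac{\lambda\ell n}8\ge1250\,xAnL>xAW .
\]
Since $\ell\lesssim1+\kappa(x)A$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Agarwal et~al.(2022)]{AKP22} A.~Agarwal, S.~Khanna, and P.~Patil. A sharp memory-regret trade-off for multi-pass streaming bandits. In \emph{COLT}, 2022.
\bibitem[Assadi and Wang(2020)]{AW20} S.~Assadi and C.~Wang. Exploration with limited memory: streaming algorithms for coin tossing, noisy comparisons, and multi-armed bandits. In \emph{STOC}, 2020.
\bibitem[Assadi and Wang(2024)]{AW24} S.~Assadi and C.~Wang. The best arm evades: near-optimal multi-pass streaming lower bounds for pure exploration in multi-armed bandits. In \emph{COLT}, 2024.
\bibitem[Audibert et~al.(2009)]{AMS09} J.-Y. Audibert, R.~Munos, and C.~Szepesv\'ari. Exploration--exploitation tradeoff using variance estimates in multi-armed bandits. \emph{Theoretical Computer Science}, 2009.
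\bibitem[Auer et~al.(2002)]{ACF02} P.~Auer, N.~Cesa-Bianchi, and P.~Fischer. Finite-time analysis of the multiarmed bandit problem. \emph{Machine Learning}, 2002.
\bibitem[Auer and Ortner(2010)]{AO10} P.~Auer and R.~Ortner. UCB revisited: improved regret bounds for the stochastic multi-armed bandit problem. \emph{Periodica Mathematica Hungarica}, 2010.
\bibitem[Chaudhuri and Kalyanakrishnan(2020)]{CK20} A.~R. Chaudhuri and S.~Kalyanakrishnan. Regret minimisation in multi-armed bandits using bounded arm memory. In \emph{AAAI}, 2020.
\bibitem[Even-Dar et~al.(2006)]{EMM06} E.~Even-Dar, S.~Mannor, and Y.~Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{JMLR}, 2006.
\bibitem[Fan and Glynn(2025)]{FG25} L.~Fan and P.~W. Glynn. The fragility of optimized bandit algorithms. \emph{Operations Research}, 2025.
\bibitem[He et~al.(2025)]{HYZ25} Y.~He, Z.~Ye, and C.~Zhang. Understanding memory-regret trade-off for streaming stochastic multi-armed bandits. In \emph{SODA}, 2025.
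\bibitem[Huang et~al.(2026)]{HLZH26} R.~Huang, Z.~Lyu, X.~Zhu, and Z.~Huang. Few batches or little memory, but not both: simultaneous space and adaptivity constraints in stochastic bandits. arXiv:2603.13742, 2026.
\bibitem[Jin et~al.(2021)]{JHTX21} T.~Jin, K.~Huang, J.~Tang, and X.~Xiao. Optimal streaming algorithms for multi-armed bandits. In \emph{ICML}, 2021. Corrected version: arXiv:2410.17835.
\bibitem[Karpov and Wang(2025)]{KW25} N.~Karpov and C.~Wang. Nearly tight bounds for exploration in streaming multi-armed bandits with known optimality gap. In \emph{AAAI}, 2025.
\bibitem[Keller et~al.(2012)]{KMS12} N.~Keller, E.~Mossel, and A.~Sen. Geometric influences. \emph{Annals of Probability}, 2012.
\bibitem[Klauck et~al.(2007)]{KSW07} H.~Klauck, R.~\v{S}palek, and R.~de~Wolf. Quantum and classical strong direct product theorems and optimal time-space tradeoffs. \emph{SIAM Journal on Computing}, 2007.
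\bibitem[Lai and Robbins(1985)]{LR85} T.~L. Lai and H.~Robbins. Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics}, 1985.
\bibitem[Li et~al.(2023)]{LZWL23} S.~Li, L.~Zhang, J.~Wang, and X.-Y. Li. Tight memory-regret lower bounds for streaming bandits. arXiv:2306.07903, 2023.
\bibitem[Liau et~al.(2018)]{LPSY18} D.~Liau, E.~Price, Z.~Song, and G.~Yang. Stochastic multi-armed bandits in constant space. In \emph{AISTATS}, 2018. arXiv:1712.09007.
\bibitem[Salomon and Audibert(2011)]{SA11} A.~Salomon and J.-Y. Audibert. Robustness of anytime bandit policies. arXiv:1107.4506, 2011.
\bibitem[Simchi-Levi et~al.(2023)]{SZZ23} D.~Simchi-Levi, Z.~Zheng, and F.~Zhu. Regret distribution in stochastic bandits: optimal trade-off between expectation and tail risk. arXiv:2304.04341, 2023.
\end{thebibliography}

\end{document}
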